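\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{assumption}{Assumption $(R,\sigma)$}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}(#1)}
\newcommand{\defeq}{\triangleq}

\title{A Short Proof of Efficient Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austern and Mackey proved a computable tail bound for the mean of bounded i.i.d.\ variables that holds at every sample size and converges to the exact Gaussian tail. We give a short proof of both parts of their theorem, with all constants unchanged. By translating the solution of Stein's equation, we bound the approximation error in terms of one explicit variable: the original sum with its last summand replaced by a uniform. This removes the interpolated zero-bias variables of the original proof, along with their moment estimates, and yields a bound that is simpler to state and at least as tight.
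\end{abstract}

\section{Introduction}

Let $S_n$ be the sum of $n$ centered, bounded i.i.d.\ variables of variance $\sigma^2$, divided by $\sqrt n$. The inequalities of Hoeffding and Bernstein bound $\P(S_n>\sigma u)$ for every $n$, but their bounds do not approach the Gaussian tail $\Phi^c(u)$. The Berry--Esseen bound does approach it, but its error does not decay with $u$. The primary result of Austern and Mackey \cite[Thm.~1]{AM}, restated as Thm.~\ref{thm:main} below, has both virtues. It exceeds $\Phi^c(u)$ by an explicit term that is of order $1/\sqrt n$ and sub-Gaussian in $u$. They call bounds that are valid for each $n$ and exact in the limit \emph{efficient}.

The proof in \cite{AM}, which is the only one we know, begins with a tail bound for general bounded zero-bias couplings. This rests on a case-by-case study of the Stein solution and a Mills ratio inequality. The general bound is then specialized twice, once for each part of the theorem. Its error involves a random interpolation between a summand and a zero-biased copy. The law of that interpolation depends on the unknown law of the data, so its mean, range, and third moment must be estimated, and its variance must be bounded from both sides.

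We avoid the interpolation altogether. The Stein solution $f$ is positive, so Stein's identity may be applied to a translate $f(\cdot-c)$ with $c\ge0$, and the extra term has a favorable sign. With the right $c$, the error is controlled by
\[
\frac{S_n}{\sigma}\quad\text{with its last summand replaced by a}\quad \mathrm{Uniform}\big(\big[-\tfrac1{\sqrt n},\tfrac1{\sqrt n}\big]\big)\ \text{variable},
\]
whatever the law of the data. This sum is centered and has variance exactly $1-\frac{2}{3n}$, so there are no moments to estimate. One application of Markov's inequality shows that the translation fits within the shift of the threshold that the theorem already allows. The result is a single inequality, Thm.~\ref{thm:uniform}, that contains both parts of Thm.~\ref{thm:main}.

We prove Thm.~\ref{thm:uniform} from first principles. The Hoeffding, Bernstein, and Berry--Esseen inequalities enter only afterwards, as they do in \cite{AM}, because the statement of Thm.~\ref{thm:main} is built from them. We use no other outside result. Sec.~\ref{sec:setting} fixes the setting, Sec.~\ref{sec:main} states and proves the theorem, and Sec.~\ref{sec:discussion} discusses the sources of the argument and related work.

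\section{Defining the Setting}\label{sec:setting}

We work under the hypothesis of \cite{AM}.

\begin{assumption}
The variables $(W_i)_{i\ge1}$ are i.i.d., take values in $[0,R]$, and have mean $\mu$ and variance $\sigma^2>0$. For $n\geq 1$, $S_n\defeq\frac1{\sqrt n}\sum_{i=1}^n(W_i-\mu)$.
\end{assumption}

\subsection{Notation}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and set $\Phi^c\defeq1-\Phi$, $x_+\defeq\max(x,0)$, $x\wedge y\defeq\min(x,y)$, and
\[
R_\sigma\defeq\tfrac12R+\tfrac12\sqrt{R^2-4\sigma^2}.
\]
For a given $n$, which we suppress from the notation, the standardized summands and their scales are
\[
X_i\defeq\frac{W_i-\mu}{\sigma\sqrt n},\qquad
\tau\defeq\frac1{\sqrt n},\qquad
\delta\defeq\frac{R}{\sigma\sqrt n},\qquad
\rho\defeq\frac{R_\sigma}{\sigma\sqrt n}.
\]
Each $X_i$ is centered, has variance $\tau^2$, and lies in $[-a,b]$, where $a\defeq\mu/(\sigma\sqrt n)$ and $b\defeq\delta-a$. With $U\sim\mathrm{Uniform}([0,1])$ independent of the data, we define
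\[
L\defeq\sum_{i=1}^{n-1}X_i,\qquad S\defeq L+X_n=\frac{S_n}{\sigma},\qquad Z\defeq L+\tau(2U-1).
\]
The scales are ordered as follows (cf.\ \cite[Lem.~1]{AM}).

\begin{lemma}[Ordering of the scales]\label{lem:scales}
Under Assumption $(R,\sigma)$, we have $2\tau\le\delta$ and $a,b,\tau\in[\delta-\rho,\rho]$.
\end{lemma}
\begin{proof}
We have $ab-\tau^2=\E[(X_1+a)(b-X_1)]\ge0$ and $a+b=\delta$. Hence $\delta^2\ge4\tau^2$, and $a$ and $b$ lie between the roots $\delta-\rho$ and $\rho$ of $x(\delta-x)=\tau^2$. So does $\tau$, the geometric mean of the roots.
\end{proof}

\section{Efficient Concentration with a Uniform Summand}\label{sec:main}

Our goal is the following theorem.

\begin{theorem}[Efficient tail bounds {\cite[Thm.~1]{AM}}]\label{thm:main}
For $w\le u$ and $x\ge0$, define
\begin{align*}
h_u(w)&\defeq\Big(w+\frac{(1+w^2)\Phi(w)}{\varphi(w)}\Big)\Phi^c(u),\\
Q_n(x)&\defeq\min\Big(e^{-\frac{2(x-\Delta_n)_+^2}{R^2}},\
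e^{-\frac{(x-\Delta_n)_+^2}{2(v_n^2+R_\sigma(x-\Delta_n)/(3\sqrt n))}},\
\Phi^c\Big(\frac{x-\Delta_n}{\tilde v_n}\Big)+\frac{0.56}{\sqrt n}\,\frac{R_\sigma v_n^2+\beta_n}{\tilde v_n^3}\Big),
\end{align*}
where
\begin{gather*}
\Delta_n\defeq\frac{R_\sigma}{4\sqrt n},\qquad
v_n^2\defeq\sigma^2+\frac{R_\sigma^2-6\sigma^2}{9n},\qquad
\tilde v_n^2\defeq\sigma^2\Big(1-\frac{89}{144n}\Big),\\
\beta_n\defeq\min\big(\tfrac14R_\sigma,\ R_{\sqrt{55}\sigma/12}-R_\sigma\big)\Big(\frac{\sigma^2}{3n}+\frac{R_\sigma^2}{9n}\Big).
\end{gather*}
Under Assumption $(R,\sigma)$, for all $n\ge1$, $u\ge0$, and $\lambda\in[0,1]$,
\begin{multline}\label{eq:first}
\P\Big(S_n>\sigma u+\frac R{\sqrt n}\Big)\le\Phi^c(u)\\
+\frac{R}{\sigma\sqrt n+Ru}\Big[h_u(\lambda u)-u\Phi^c(u)+(h_u(u)-h_u(\lambda u))\,Q_n(\lambda\sigma u)\Big]
\end{multline}
and
\begin{multline}\label{eq:second}
\P\Big(S_n>\sigma u\frac{\sqrt{n+1}}{\sqrt n}+\frac{R_\sigma}{\sqrt n}\Big)\le\Phi^c(u)\\
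+\frac{R}{\sigma\sqrt{n+1}+Ru}\Big[h_u(\lambda u)-u\Phi^c(u)+(h_u(u)-h_u(\lambda u))\,Q_{n+1}\Big(\lambda\sigma u\frac{\sqrt n}{\sqrt{n+1}}\Big)\Big].
\end{multline}
\end{theorem}

\subsection{Proof of Thm.~\ref{thm:main}: Efficient tail bounds}

We need three ingredients. The first identifies $h_u$ as a derivative attached to Stein's equation.

\begin{lemma}[Shape of the Stein solution]\label{lem:stein}
Fix $u\ge0$. The function $h_u$ is increasing on $(-\infty,u]$. Moreover, there is a positive, continuous, piecewise smooth function $f$ such that $f$ and $g(w)\defeq wf(w)$ satisfy, for all $w\in\mathbb R$,
\begin{gather}
f'(w)=g(w)+\Phi^c(u)-\ind{w>u},\label{eq:stein}\\
0\le g'(w)\le h_u(w\wedge u)-u\,\ind{w>u}.\label{eq:slope}
\end{gather}
Derivatives at $u$ are taken from the left.
\end{lemma}
\begin{proof}
Let $M(w)\defeq\Phi(w)/\varphi(w)=\int_0^\infty e^{wt-t^2/2}\,dt$. The integral shows that $M''$ is positive and increasing. Since $M'=1+wM$, we have $M''=w+(1+w^2)M$, so $h_u=\Phi^c(u)M''$ is increasing. The function
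\[
f(w)\defeq\Phi^c(u)M(w)\ \text{ for }w\le u,\qquad f(w)\defeq\Phi(u)M(-w)\ \text{ for }w>u
\]
is positive and continuous, and $M'=1+wM$ gives \eqref{eq:stein}. Hence $g'=f''$ on each side of $u$. On the left, $g'=h_u>0$. On the right, $g'(w)=\Phi(u)M''(-w)$ is positive and decreasing. Finally, $f'$ drops by $1$ at $u$, so $g'=f+wf'$ drops by $u$, and its right limit at $u$ is $h_u(u)-u$.
\end{proof}

The second ingredient, proved in Sec.~\ref{sec:proof-uniform}, is the heart of the argument.

\begin{theorem}[Uniform-summand tail bound]\label{thm:uniform}
Under Assumption $(R,\sigma)$, for all $n\ge1$ and $u\ge0$,
\[
\max\big(\P(S>u+\delta),\ \P(L>u+\rho)\big)\le\frac{\Phi^c(u)+\delta\,\E[h_u(Z\wedge u)]}{1+\delta u}.
\]
\end{theorem}

The third compares the tail of $Z$ with $Q_n$. It uses three classical bounds. Let $\xi_1,\dots,\xi_n$ be independent and centered with total variance $s^2>0$, and suppose that each $\xi_i$ lies in an interval of length $\ell$ and satisfies $|\xi_i|\le m$. Then, for $x\ge0$,
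\begin{equation}\label{eq:classical}
\P\Big(\sum_{i=1}^n\xi_i>x\Big)\le\min\Big(e^{-\frac{2x^2}{n\ell^2}},\ e^{-\frac{x^2}{2(s^2+mx/3)}},\ \Phi^c\Big(\frac xs\Big)+\frac{0.56}{s^3}\sum_{i=1}^n\E|\xi_i|^3\Big).
\end{equation}
These are the inequalities of Hoeffding \cite[Thm.~2]{Hoeffding}, Bernstein \cite[Sec.~2.8]{BLM}, and Berry and Esseen, the last with the constant of Shevtsova \cite{Shevtsova}.

\begin{lemma}[$Z$ tail bound]\label{lem:tail}
Let $s_n^2\defeq\sigma^2(1-\frac2{3n})$. Under Assumption $(R,\sigma)$, for all $x\ge0$,
\[
\P(\sigma Z>x)\le q_n(x)\defeq\min\Big(e^{-\frac{2x^2}{R^2}},\ e^{-\frac{x^2}{2(s_n^2+R_\sigma x/(3\sqrt n))}},\ \Phi^c\Big(\frac x{s_n}\Big)+\frac{0.56R_\sigma}{\sqrt n\,s_n}\Big)\le Q_n(x).
\]
\end{lemma}
\begin{proof}
The variable $\sigma Z$ is a sum of $n$ independent centered terms with total variance $s_n^2$. By Lem.~\ref{lem:scales}, \eqref{eq:classical} applies with $\ell=R/\sqrt n$ and $m=R_\sigma/\sqrt n$. As $\sum_i\E|\xi_i|^3\le ms_n^2$, the first inequality follows.

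For the second we compare entries. Put $\epsilon\defeq\sigma^2/(144n)$. Since $R_\sigma\ge\sigma$,
\[
s_n^2\ge48\epsilon,\qquad \tilde v_n^2=s_n^2+7\epsilon,\qquad v_n^2=s_n^2+\tfrac{R_\sigma^2}{9n}\ge s_n^2+16\epsilon,
\]
so $s_n\le\tilde v_n\le v_n$. The two exponential entries of $q_n$ can only grow when $x$ is lowered to $(x-\Delta_n)_+$ and $s_n$ is raised to $v_n$, and this turns them into those of $Q_n$. For the last entry, $x/s_n\ge(x-\Delta_n)/\tilde v_n$ and $\beta_n\ge0$, so it suffices that $s_nv_n^2\ge\tilde v_n^3$. This follows from $v_n\ge\tilde v_n$ and $s_n^2v_n^2-\tilde v_n^4\ge\epsilon(2s_n^2-49\epsilon)>0$.
\end{proof}

We now deduce Thm.~\ref{thm:main}. Since $h_u$ is increasing,
\[
\E[h_u(Z\wedge u)]\le h_u(\lambda u)+(h_u(u)-h_u(\lambda u))\,\P(Z>\lambda u).
\]
The right side of Thm.~\ref{thm:uniform} is therefore at most
\begin{equation}\label{eq:common}
\Phi^c(u)+\frac{\delta}{1+\delta u}\Big[h_u(\lambda u)-u\Phi^c(u)+(h_u(u)-h_u(\lambda u))\,\P(\sigma Z>\lambda\sigma u)\Big].
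\end{equation}
The event in \eqref{eq:first} is $\{S>u+\delta\}$, so Lem.~\ref{lem:tail} at $x=\lambda\sigma u$ gives \eqref{eq:first}. For \eqref{eq:second}, use sample size $n+1$ throughout. Then $\sigma L=S_n\sqrt{n/(n+1)}$, so the event in \eqref{eq:second} is $\{L>u+\rho\}$. Applying Lem.~\ref{lem:tail} at $x=\lambda\sigma u\sqrt{n/(n+1)}\le\lambda\sigma u$ in \eqref{eq:common} gives \eqref{eq:second}.\qed

\begin{rem}[A simpler bound]\label{rem:simpler}
The same argument proves \eqref{eq:first} and \eqref{eq:second} with $q_n(\lambda\sigma u)$ and $q_{n+1}(\lambda\sigma u)$ in place of the respective $Q$ terms. The quantities $\Delta_n$, $\beta_n$, $v_n$, and $\tilde v_n$ are thus unnecessary.
\end{rem}

\subsection{Proof of Thm.~\ref{thm:uniform}: Uniform-summand tail bound}\label{sec:proof-uniform}

Take $f$ and $g$ from Lem.~\ref{lem:stein}. Let $Y$ be independent of $U$ and the data, with law $nx^2\,\P(X_1\in dx)$. This is a probability measure on $[-a,b]$. Set
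\[
\gamma\defeq b\wedge\tau,\qquad T\defeq L+\gamma-\delta,\qquad D\defeq UY_+,\qquad p\defeq\P(T+D>u).
\]
We show that $p$ dominates both tails and then bound $p$. All variables below are bounded.

\paragraph{From the two tails to $p$.}
We have $p=\P(L+\gamma+D>u+\delta)$. Since $D\ge0$ and $\gamma\ge\delta-\rho$ by Lem.~\ref{lem:scales}, $\P(L>u+\rho)\le p$.

To obtain $\P(L+X_n>u+\delta)\le p$, condition on $L$. It suffices that $\P(X_n>\gamma+t)\le\P(D>t)$ for all real $t$. This is trivial if $t<0$ or $\gamma=b$. Otherwise $t\ge0$ and $\gamma=\tau$, and
\[
\P(D>t)=\E\big[(1-\tfrac tY)\ind{Y>t}\big]=n\,\E[X_n(X_n-t)_+]\ge n\tau^2\,\P(X_n>\tau+t)=\P(X_n>\gamma+t).
\]

\paragraph{Translating Stein's identity.}
Let $c\defeq b-\gamma\ge0$, so that $L-c=T+a$. Using symmetry, then $\E[X_n]=0$, then the fundamental theorem of calculus,
\begin{align*}
\E[Sf(S-c)]&=n\,\E\big[X_n\big(f(T+a+X_n)-f(T+a)\big)\big]\\
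&=n\,\E[X_n^2f'(T+a+UX_n)]=\E[f'(T+a+UY)].
\end{align*}
The function $g$ is nondecreasing by \eqref{eq:slope}. On the left side, $cf\ge0$ and $S-c\ge T$, so
\[
Sf(S-c)\ge g(S-c)\ge g(T).
\]
On the right side, $D\le a+UY\le\delta$, so \eqref{eq:stein} gives
\[
f'(T+a+UY)\le g(T+\delta)+\Phi^c(u)-\ind{T+D>u}.
\]
Taking expectations, we find
\begin{equation}\label{eq:increment}
p\le\Phi^c(u)+\E[g(T+\delta)-g(T)]=\Phi^c(u)+\delta\,\E[g'(T+\delta U)].
\end{equation}

\paragraph{Bounding the increment.}
Since $Y\le\delta$, $\gamma\le\tau$, and $\delta\ge2\tau$,
\[
T+D\ \le\ T+\delta U\ =\ L+\gamma-\delta(1-U)\ \le\ L+\tau-2\tau(1-U)\ =\ Z.
\]
By \eqref{eq:slope} and the monotonicity of $h_u$, it follows that $\E[g'(T+\delta U)]\le\E[h_u(Z\wedge u)]-up$. Substituting into \eqref{eq:increment} gives $(1+\delta u)\,p\le\Phi^c(u)+\delta\,\E[h_u(Z\wedge u)]$.\qed

\section{Discussion and Related Work}\label{sec:discussion}

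Thm.~\ref{thm:main} belongs to Austern and Mackey \cite{AM}, and we have kept several of their ideas. These are retaining the term $-u\,\ind{w>u}$ in \eqref{eq:slope} to gain the factor $1+\delta u$, splitting at $\lambda u$, adding one observation to reach \eqref{eq:second}, and finishing with the three inequalities in \eqref{eq:classical}. Their argument in turn builds on the Kolmogorov bounds for bounded zero-bias couplings of Goldstein \cite{Goldstein05} and Ross \cite[Thm.~3.27]{Ross}. Our contribution is the translation by $c=(b-\tau)_+$, together with the comparison of $X_n$ with $\gamma+D$ that pays for it. These two steps produce the fixed variable $Z$ and treat both tails at once. In \cite{AM}, that work is done by Thms.~2--4 and Lem.~2.

The remaining tools are standard, and we derived them only to keep the proof self-contained. Equation \eqref{eq:stein} is Stein's \cite{Stein}, and the monotonicity of $g$ appears in \cite[Lem.~2.3]{CGS}. The variable $Y$ has the square-bias law of $X_1$ \cite{Goldstein07}, and our formula for $\E[Sf(S-c)]$ is the zero-bias identity of Goldstein and Reinert \cite{GR}, with $UY$ as the zero-biased summand. The integral for $M$ is the classical Laplace representation of the Mills ratio; see, e.g., \cite{Kreinin}. D\"obler \cite{Dobler} and Rapin and Swan \cite{RS} also study derivatives of the Stein solution through Mills ratios. Averaging the Stein solution over uniform translates is a known smoothing device in Berry--Esseen arguments; see \cite{Janisch} for a recent example.

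Working with $Z$ also settles a delicate point. The Berry--Esseen entry of \cite[Lem.~3]{AM} uses $\Phi^c(t/\tilde v_n)$, where $\tilde v_n^2$ is a \emph{lower} bound on the variance of the interpolated sum. Since $\Phi^c(t/v)$ increases with $v$ for $t>0$, that step appears to need a further argument. The variance of $\sigma Z$ is \emph{at most} $\tilde v_n^2$, so Lem.~\ref{lem:tail} confirms the theorem as stated. On the other hand, the intermediate results of \cite{AM} extend to non-identically distributed summands and to general bounded couplings. Thm.~\ref{thm:main} does not need these extensions, and we do not reprove them.

Later work has reached Gaussian efficiency by other routes. Laha and Austern \cite{LA} use a transport divergence to treat statistics with bounded differences. Ming et al.\ \cite{Ming} and Martinez-Taboada and Ramdas \cite{MR} study efficient confidence intervals for bounded means, the latter through betting. These works concern bounds of a different form from Thm.~\ref{thm:main}.

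\end{document}
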